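\documentclass[aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A proof that weakly damped Thomas systems behave like random walks in state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the $n$-dimensional Thomas system suggest that it moves like a random walk on a hypersphere, and that this walk limits the growth of error. We prove this, as $n\to\infty$, for the system with $K$ inputs per variable, when the damping $b$ tends to zero and $K\ge C_0\ln(1/b)$. The result is uniform over all times. The distance travelled and the error are given by closed formulas with no fitted parameter, and exponential, linear and random-walk-limited error growth are successive parts of one curve. For every $K$, including the original ring $K=1$, we also prove the exact decay of the overlap with the initial state and a sharpened form of the proposed bound on the error.
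\end{abstract}

\maketitle

\section{Introduction}

A forecast of a chaotic system first loses accuracy at an exponential rate \cite{Lorenz1963}. When there are many degrees of freedom, the useful range of the forecast often depends on the slower growth of error that comes afterwards \cite{Lorenz1969}. Ho \cite{Ho2019} studied this later stage in a ring of $n$ variables that extends Thomas's attractor \cite{Thomas1999,Sprott2007,Chlouverakis2007}. In those simulations the state moved like a random walk on a hypersphere. The error grew linearly at moderate damping and followed the walk at weak damping. The evidence was numerical, and the rate of the walk was not derived.

The nearest analytical results concern networks in which each variable has infinitely many inputs, so that its forcing is Gaussian. This mean-field theory gives Lyapunov exponents \cite{SCS1988,Clark2026} and equations for the separation of two trajectories \cite{Keup2021}. For undamped rotators it gives the correlation function $S$ used below \cite{Meegen2018}. The rigorous limit theorems known to us, for dense \cite{BenArous1995} or sparse \cite{Oliveira2020} networks of this kind, concern bounded time intervals. Chaotic phase diffusion with finitely many inputs has been studied numerically \cite{Tonjes2010}.

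With $K$ inputs the forcing is only approximately Gaussian. A direct estimate lets the discrepancy grow exponentially, and so stops being useful at times of order $\ln K$. The random walk appears at times of order $1/b$, where $b$ is the damping. Here we control the dynamics for all times, and allow $1/b$ to be exponentially large in $K$.

We first recall what a walk on a hypersphere predicts. We then state and prove the corresponding results for the Thomas system. Finally, we compare them with the simulations and with turbulence.

\section{Random walk on a hypersphere}

Take a Brownian walk on a hypersphere in $n$ dimensions, and let $E$ be its squared radius divided by $n$. The mean overlap with the starting point decays as $e^{-t/\tau}$ \cite{Caillol2004}. Let $D$ be the mean squared distance from that point. Let $E_d$ be the mean squared distance between two walkers that start together and move independently. Dividing both by $n$,
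\begin{equation}\label{walk}
D=2E(1-e^{-t/\tau}),\qquad E_d=2E(1-e^{-2t/\tau}).
\end{equation}
As $n\to\infty$, a coordinate in units of $\sqrt E$, as a function of $s=t/\tau$, becomes the stationary Ornstein--Uhlenbeck process \cite{McKean1973}
\begin{equation}\label{OU}
d\xi=-\xi\,ds+\sqrt2\,dB_s .
\end{equation}
Deriving Eqn.~(\ref{OU}) therefore identifies the whole process, which agreement with Eqn.~(\ref{walk}) alone does not.

\section{Application to the Thomas system}

We consider
\begin{equation}\label{model}
\partial_t x_i=\frac1{\sqrt K}\sum_{j=1}^K\sin x_{Ki+j}-bx_i ,
\end{equation}
with indices modulo $n$. For $K=1$ this is the ring of \cite{Ho2019}. There is no noise, and the couplings are not random.

Let $x$ and $y$ be two solutions. The pairs $(x_i(0),y_i(0))$ are independent centred Gaussian vectors. Each component has variance $\rho/b$, and $x_i(0)-y_i(0)$ has variance $4\eta$, where $0<2\eta\le\rho/b$. Thus $y(0)$ is a white noise perturbation of $x(0)$ with the same energy. The energy, difference and error per variable are the limits as $n\to\infty$ of
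\[
E(t)=\frac1n\sum_i x_i(t)^2,\quad
D(t_0,t)=\frac1n\sum_i\big(x_i(t_0+t)-x_i(t_0)\big)^2,\quad
E_d(t)=\frac1n\sum_i\big(x_i(t)-y_i(t)\big)^2 .
\]

\begin{theorem}\label{T1}
Let $K\ge1$ and $b>0$. These limits exist in probability. The empirical distribution of the paths $(x_i,y_i)$ converges on bounded time intervals to the law of a process $(x,y)$. The overlap $n^{-1}\sum_i x_i(t)x_i(0)$ tends to $e^{-bt}E(0)$, and
\begin{equation}\label{ceiling}
E_d(t)\le e^{-2bt}E_d(0)+2D(0,t)-2(1-e^{-bt})^2E(0).
\end{equation}
\end{theorem}

Whenever $E(t)=E(0)$, this gives the first law in Eqn.~(\ref{walk}) with $\tau=1/b$. It also gives the second as an upper bound, apart from the initial error. It remains to show that the energy settles and that the bound is reached. Define
\begin{equation}\label{W}
W_\eta(t,t')=\cosh\eta\,\cosh\frac{t-t'}2+\sinh\eta\,\cosh\frac{t+t'}2 .
\end{equation}

\begin{theorem}\label{T2}
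There is an absolute constant $C_0$ with the following property. Fix $\rho>0$ and let $b\to0$. Then the statements below hold uniformly in $K\ge C_0\ln(1/b)$, in $0<\eta\le1$ and in all $t_0,t\ge0$.

(i) The energy satisfies $bE(t)=1+(\rho-1)e^{-2bt}+o(1)$.

(ii) The difference satisfies
\begin{equation}\label{Dlaw}
D(t_0,t)=(1+o(1))\frac2b\Big[1-\cosh^{-2b}(t/2)\Big]+\frac{\rho-1}{b}e^{-2bt_0}(1-e^{-bt})^2 .
\end{equation}

(iii) The error first reaches the value $4$ at a finite time $\theta$, and
\begin{equation}\label{explaw}
\ln\frac{E_d(t)}{E_d(0)}=(1+o(1))\,t+O(1)\qquad(t\le\theta).
\end{equation}
Define $\eta_*\in(0,1]$ by $W_{\eta_*}(\theta,\theta)=e$. For each fixed $L$ and all $t\ge\theta-L$,
\begin{equation}\label{Edlaw}
E_d(t)=(1+o(1))\frac2b\Big[1-(\cosh\eta_*+\sinh\eta_*\cosh t)^{-2b}\Big].
\end{equation}
If $\eta$ is held fixed, this holds for all $t\ge0$ with $\eta$ in place of $\eta_*$.

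(iv) Let $\rho=1$. The process $s\mapsto\sqrt b\,x(t_0+s/b)$ converges in law on bounded intervals to the stationary solution of Eqn.~(\ref{OU}). For $t_0=\theta$, the rescaled $x$ and $y$ converge jointly to two such solutions, with a common starting point and independent Brownian motions.
\end{theorem}

The last term of Eqn.~(\ref{Dlaw}) is a transient, and is absent when the initial state has the steady energy. Since $\eta$ may be arbitrarily small at given $b$ and $K$, Eqn.~(\ref{explaw}) gives exponential growth over arbitrarily long times.

\section{Derivation}

\subsection{Reduction to a tree and proof of Theorem \ref{T1}}

Following inputs $j_1,\dots,j_m$ from site $i$ leads to site $K^mi+\sum_kj_kK^{m-k}$. Different words have different offsets $\sum_kj_kK^{m-k}$. For large $n$, two words of length at most $m$ therefore lead to the same site for at most $K^m$ values of $i$. So all but a bounded number of sites have a $K$-ary tree of inputs to depth $m$. Also, each site lies in a bounded number of these neighbourhoods.

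If the initial data of two solutions agree to depth $m$, repeated integration bounds their difference at the root by $2(\sqrt Kt)^m/m!$. Hence the equations on the infinite tree have a unique solution, which depends continuously on the data. Truncate at depth $m$, apply Chebyshev's inequality, and use $|x_i(t)|\le|x_i(0)|+\sqrt Kt$. This gives the limits in Theorem \ref{T1}, with $(x,y)$ the pair of paths at the root of the tree.

Write $\av{\cdot}$ for expectation and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Put
\[
X[g]=\int g(r)\sin x(r)\,dr,\qquad Y[g]=\int g(r)\sin y(r)\,dr,\qquad f_t(r)=e^{-b(t-r)}1_{[0,t]}(r).
\]
Then
\begin{equation}\label{rec}
x(t)=e^{-bt}x(0)+K^{-1/2}\sum_{j=1}^KX_j[f_t],
\end{equation}
and likewise for $y$. The $(X_j,Y_j)$ are independent copies of $(X,Y)$, and are independent of $(x(0),y(0))$. The law of $(x,y)$ is unchanged by exchanging $x$ and $y$, and by reversing both signs.

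Let $w=x(t)-e^{-bt}x(0)$ and $w'=y(t)-e^{-bt}y(0)$. They are centred and independent of the initial values at the root. This gives the overlap, and also
\[
D(0,t)=(1-e^{-bt})^2E(0)+\av{w^2},\qquad E_d(t)=e^{-2bt}E_d(0)+2\av{w^2}-2\av{ww'}.
\]
The two initial fields can be written as a common Gaussian field plus independent perturbations with the same law. Given the common field, $w$ and $w'$ are independent and identically distributed. Hence $\av{ww'}\ge0$, which proves Eqn.~(\ref{ceiling}). \qed

\subsection{Four bounds to be continued in time}

For a pair of functions $g=(g_1,g_2)$, put
\[
Z[g]=X[g_1]+Y[g_2],\qquad \phi(g)=\av{\cos(Z[g]/\sqrt K)}.
\]
Let $\Xi$ be a linear combination of values of $x$ and $y$. Form $g$ by replacing each $x(t)$ in it by $(f_t,0)$ and each $y(t)$ by $(0,f_t)$. By Eqn.~(\ref{rec}),
\begin{equation}\label{cf}
\av{e^{i\Xi}}=e^{-v/2}\phi(g)^K,\qquad v=\av{(g_1(0)x(0)+g_2(0)y(0))^2}.
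\end{equation}
Define $S(\tau)=\cosh^{-2}(\tau/2)$ and
\begin{align*}
\Gamma_\pm(t,t')&=\av{\cos(x(t)\pm x(t'))},& G&=\Gamma_--\Gamma_+=2\av{\sin x(t)\sin x(t')},\\
\Lambda_\pm(t,t')&=\av{\cos(x(t)\pm y(t'))},& H&=\Lambda_--\Lambda_+=2\av{\sin x(t)\sin y(t')}.
\end{align*}
All are symmetric in $t,t'$. Also put $q=(x-y)/2$, $Q(t,t')=\av{q(t)q(t')}$ and $a(t)=\|q(t)\|_2$. Then $E_d=4a^2$ and $a(0)^2=\eta$. The time $\theta$, possibly infinite for now, is the first at which $a=1$.

Let $c_1=10^{-3}$, and let $\beta\ge2$ be an absolute constant to be chosen below. Consider the following bounds, for all times in $[0,R]$ and all $\eta\in(0,1]$:
\begin{align}
|\Gamma_+(t,t')|&\le b^5,\tag{H1}\\
\int_0^R\big(|G(t,t')-S(t-t')|-b^5\big)_+\,dt'&\le1,\tag{H2}\\
\Big|\Big\langle\prod_{k=1}^4\sin x(t_k)\Big\rangle\Big|&\le\beta\big[e^{-c_1(t_2-t_1+t_4-t_3)}+b^5\big]\qquad(t_1\le\dots\le t_4),\tag{H3}\\
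\iint_{[0,R]^2\setminus[0,\theta]^2}\big(|H|-b^5\big)_+\,dt\,dt'&\le50.\tag{H4}
\end{align}
For small $b$ they hold at $R=0$ with the right sides halved. The supremum of the ratio of the two sides is continuous in $R$. For (H4) this follows from $|H|\le2$, which gives continuity uniformly in $\eta$.

We show that, for small $b$, the four bounds imply the same bounds with the right sides halved. They then hold for every $R$.

Until that is done we assume (H1)--(H4), and all times and supports lie in $[0,R]$. We take $C_0\ge1$, so $K\to\infty$ as $b\to0$. Terms $o(\cdot)$ are uniform in $K$, $\eta$, $R$ and the times, but may depend on $\rho$ and on a fixed window length $L$. Constants $C$ are absolute and independent of $\beta$. Constants $C_L$ may depend on $L$ and $\rho$.

For a function $g$, let $\|g\|$ be its $L^2$ norm, and let $[g]$ be its total variation on $\mathbb R$ plus $b\int|g|$. For a pair, $[g]=[g_1]+[g_2]$. We have $[f_t]\le3$, and restricting $g$ to an interval does not increase $[g]$.

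\subsection{One trajectory}

\begin{lemma}\label{L1}
Let $\alpha\le1$ be the supremum over $t$ of the left side of (H2). Then
\begin{equation}\label{var}
\big|\av{X[g]^2}-2\|g\|^2\big|\le\tfrac12\alpha\|g\|^2+2[g]^2 .
\end{equation}
For $|t-t'|\le L$, both $G$ and $\Gamma_-$ equal $S(t-t')+o(1)$.
\end{lemma}

\begin{proof}
We have $\av{X[g]^2}=\frac12\iint g(t)g(t')G$. By (H2) and the Schur test, replacing $G$ by $S$ changes this by at most $\frac12\alpha\|g\|^2+\frac12b^5(\int|g|)^2$. Since $\int S=4$,
\[
\tfrac12\iint g(t)g(t')S(t-t')=2\|g\|^2-\tfrac14\int S(h)\,\|g(\cdot+h)-g\|^2\,dh .
\]
Here $\|g(\cdot+h)-g\|^2$ is at most $|h|$ times the squared total variation, and $\int|h|S(h)\,dh=8\ln2$. This proves Eqn.~(\ref{var}).

It follows that $E(t)\le(\rho+2)/b$. So the last term of
\begin{equation}\label{inc}
x(t)-x(t')=K^{-1/2}\sum_jX_j[1_{[t',t]}]-b\int_{t'}^tx(r)\,dr
\end{equation}
has $L^2$ norm $O(\sqrt b\,(t-t'))$. For $0\le t-t'\le L$ the summands are bounded by $L$. Expanding their characteristic function and using (H1),
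\[
G(t,t')=\exp\Big(-\tfrac14\iint_{[t',t]^2}G\Big)+o(1).
\]
The function $S$ solves this equation exactly, because
\begin{equation}\label{M}
\tfrac12\iint_{[0,\tau]^2}S(r-r')\,dr\,dr'=4\ln\cosh(\tau/2).
\end{equation}
Both double integrals are nonnegative. Hence the maximum $\omega(\tau)$ of $|G-S|$ over $|t-t'|\le\tau$ obeys $\omega(\tau)\le o(1)+\frac L2\int_0^\tau\omega$ for $\tau\le L$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Two nearby trajectories}

Direct differentiation shows that $W_\eta$ solves Liouville's equation $\partial_t\partial_{t'}\ln W=-1/(4W^2)$ \cite{Liouville1853}. It follows that $Q_\eta=\ln[W_\eta/\cosh\frac{t-t'}2]$ solves
\begin{equation}\label{goursat}
Q_\eta(t,t')=\eta+\tfrac14\int_0^t\!\!\int_0^{t'}S(r-r')\big(1-e^{-2Q_\eta(r,r')}\big)\,dr'dr .
\end{equation}
While $Q_\eta(t,t)\le1$, the ratio of $Q_\eta(t,t)$ to $\sinh\eta\cosh t$ lies between $1/(e-1)$ and $2$. In that range,
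\begin{equation}\label{ratio}
\tfrac17e^{-(t-r)}\le\frac{Q_\eta(r,r)}{Q_\eta(t,t)}\le7e^{-(t-r)}\qquad(r\le t).
\end{equation}

\begin{lemma}\label{L2}
Let $T\le\min(\theta,R)$ and $\mu=a(T)^2$. Define $\eta_T$ by $Q_{\eta_T}(T,T)=\mu$. For $t,t'$ within $L$ of $T$,
\[
Q=Q_{\eta_T}+o(\mu),\qquad H=W_{\eta_T}^{-2}+o(1).
\]
Moreover $\int_0^T\|q(t)\|_4\,dt\le32$.
\end{lemma}

\begin{proof}
In the first three steps we assume
\begin{equation}\label{grow}
a(r)\le4e^{-(t-r)/4}a(t)\qquad(0\le r\le t\le T).
\end{equation}

\emph{Step 1: moments.} Put $U_t=\frac12(X[f_t]-Y[f_t])$, so that $|U_t|\le\int_0^t|q|$. Then $q(t)$ is $e^{-bt}q(0)$ plus a normalised sum of $K$ independent copies of $U_t$. Hence $a(t)^2\ge\eta e^{-2bt}>0$. In the same way, for $t'\le t$,
\begin{equation}\label{lip}
\|q(t)-e^{-b(t-t')}q(t')\|_2\le\int_{t'}^ta ,
\end{equation}
so $a(t)\le e^{t-t'}a(t')$. Additivity of fourth cumulants gives $\av{q(t)^4}\le3a(t)^4+\av{U_t^4}/K$, and therefore
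\[
\|q(t)\|_4\le3^{1/4}a(t)+K^{-1/4}\int_0^t\|q\|_4 .
\]
By Eqn.~(\ref{grow}), the maximum $m$ of $\|q\|_4/a$ on $[0,T]$ obeys $m\le3^{1/4}+16K^{-1/4}m$. So $m\le2$, and $\int_0^T\|q\|_4\le32\sqrt\mu\le32$. Gronwall's inequality then bounds $\|q(t)\|_4$ and $\|U_t\|_4$ by $C_L\sqrt\mu$ for $t\le T+L$.

\emph{Step 2: a closed equation.} Take $t,t'$ within $L$ of $T$. Let $\phi_\pm$ and $\phi'_\pm$ be the factors $\phi$ in Eqn.~(\ref{cf}) for $\Gamma_\pm$ and $\Lambda_\pm$. The Gaussian factor of $\Lambda_\pm$ is that of $\Gamma_\pm$ times $\exp(\pm2\eta e^{-b(t+t')})$, and $\eta e^{-b(t+t')}\le a(t)a(t')\le C_L\mu$.

Put $P_\pm=(X+Y)[f_t\pm f_{t'}]/(2\sqrt K)$. Exchanging $x$ and $y$ fixes $P_\pm$ and reverses $U$. This gives the exact relation
\[
\phi'_\pm-\phi_\pm=\pm2\Big\langle\cos P_\pm\,\sin\frac{U_t}{\sqrt K}\,\sin\frac{U_{t'}}{\sqrt K}\Big\rangle .
\]

Consider the minus sign. By Eqns.~(\ref{rec}) and (\ref{inc}), $\|X[f_t-f_{t'}]\|_2\le\|x(t)-x(t')\|_2\le C_L$. So $\|P_-\|_2\le C_LK^{-1/2}$ and $1-\phi_-\le C_L/K$. Step 1 and H\"older's inequality give
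\[
\phi'_--\phi_-=-\frac2K\big(\av{U_tU_{t'}}+o(\mu)\big).
\]
Since $Q=\eta e^{-b(t+t')}+\av{U_tU_{t'}}$, we obtain $\Lambda_-=\Gamma_-e^{-2Q+o(\mu)}$.

For the plus sign, $|\phi'_+-\phi_+|\le C_L\mu/K$. With $v$ the variance in Eqn.~(\ref{cf}) for $\Gamma_+$,
\[
|\Lambda_+-\Gamma_+|\le C_L\mu\,e^{-v/2}\big(|\phi_+|+C_L/K\big)^{K-1}.
\]
This is $o(\mu)$ if $|\phi_+|\le\frac12$. Otherwise it is at most $C_L\mu|\Gamma_+|$ with a larger $C_L$, and is $o(\mu)$ by (H1). Using Lemma \ref{L1},
\begin{equation}\label{closure}
G-H=S\,(1-e^{-2Q})+o(\mu).
\end{equation}

\emph{Step 3: the limit.} We have the exact equation
\[
Q(t,t')=\eta e^{-b(t+t')}+\tfrac14\iint f_t(r)f_{t'}(r')(G-H)(r,r')\,dr\,dr',
\]
in which $|G-H|\le4a(r)a(r')$. Suppose that $Q=Q_{\eta_T}+o(\mu)$ fails along a sequence with $b\to0$. Pass to a subsequence on which $T\to\ell\in[0,\infty]$ and $\mu$, $\eta/\mu$ and $\min(L,R-T)$ converge. Note that $\eta/\mu\le16e^{-T/2}$.

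By Eqns.~(\ref{grow}) and (\ref{lip}), the functions $Q(T+s,T+s')/\mu$ are equicontinuous and bounded by $C_Le^{(s+s')/4}$. Take a locally uniform limit $\hat Q$, and keep the name $\mu$ for the limit of $\mu$. Eqn.~(\ref{closure}) holds on every fixed window, so dominated convergence gives
\begin{equation}\label{limit}
\hat Q(s,s')=\hat\eta+\int_{-\ell}^s\!\int_{-\ell}^{s'}S(r-r')F(\hat Q(r,r'))\,dr'dr,\qquad \hat Q(0,0)=1 .
\end{equation}
Here $F(z)=(1-e^{-2\mu z})/(4\mu)$, read as $z/2$ if $\mu=0$. The constant $\hat\eta$ is nonnegative, and vanishes if $\ell=\infty$. By Eqn.~(\ref{goursat}), the rescaled $Q_{\eta_T}$ has a subsequential limit with the same properties. It therefore suffices to show that $\ell$ and $\mu$ determine $\hat Q$.

If $\ell<\infty$, Gronwall's inequality gives at most one solution for each $\hat\eta$. It is $Q_{\mu\hat\eta}(\ell+s,\ell+s')/\mu$, or the limit of this as $\mu\to0$. Its value at the origin increases strictly with $\hat\eta$, so the normalisation fixes $\hat\eta$.

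If $\ell=\infty$, we use the classical first integral of Liouville's equation,
\[
I=\hat Q_{ss}+\tanh\frac{s-s'}2\,\hat Q_s+\mu\hat Q_s^2 .
\]
The derivatives exist by Eqn.~(\ref{limit}), which also shows that $I\to0$ as $s'\to-\infty$. The relations $\hat Q_{ss'}=SF$, $S'(\tau)=-\tanh(\tau/2)S$ and $F'=\frac12-2\mu F$ give $\partial_{s'}I=0$. So $I=0$.

Put $\Pi=(e^{\mu\hat Q}-1)/\mu$, or $\Pi=\hat Q$ if $\mu=0$. Then $\Pi_{ss}+\tanh\frac{s-s'}2\,\Pi_s=0$, so $\Pi\cosh\frac{s-s'}2$ is a combination of $e^{\pm s/2}$. By symmetry in $s$ and $s'$,
\[
\Pi\cosh\frac{s-s'}2=k_1e^{(s+s')/2}+k_2\cosh\frac{s-s'}2+k_3e^{-(s+s')/2}.
\]
Decay as $s=s'\to-\infty$ forces $k_2=k_3=0$, and the normalisation fixes $k_1$. This proves the claim about $Q$. The claim about $H$ follows from Eqn.~(\ref{closure}) and $Se^{-2Q_\eta}=W_\eta^{-2}$.

\emph{Step 4: removing the assumption.} Apply the result at every base time $t\le T$ with $L=4\ln3$. By Eqn.~(\ref{ratio}), $a(r)\le3e^{-(t-r)/2}a(t)$ for $0\le t-r\le L$. Over a full window this factor equals $e^{-L/4}$. Iterating gives Eqn.~(\ref{grow}) with $3$ in place of $4$. The best constant in Eqn.~(\ref{grow}) is continuous in $T$ and equals $1$ at $T=0$. It therefore never reaches $4$.
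\end{proof}

\subsection{Decay of correlations}

The two trajectories are close before $\theta$ and nearly uncorrelated afterwards. Accordingly, for a pair $g$ define
\[
\hat g=\big(g_1+g_21_{[0,\theta)},\;g_21_{[\theta,\infty)}\big),\qquad N=N(g)=\|\hat g_1\|^2+\|\hat g_2\|^2 .
\]

\begin{lemma}\label{L3}
If $[g]\le24$, then
\begin{equation}\label{pair}
\|Z[g]-Z[\hat g]\|_4\le C,\qquad\big|\av{Z[\hat g]^2}-2N\big|\le\tfrac12\alpha N+C .
\end{equation}
There are also an absolute constant $B$, independent of $\beta$, and a constant $A\ge1$, depending only on $\beta$, such that
\begin{equation}\label{moments}
\|Z[g]\|_2\ge\sqrt N-B,\qquad\|Z[g]\|_4\le A(\sqrt N+1).
\end{equation}
\end{lemma}

\begin{proof}
Each component of $\hat g$ has $[\,\cdot\,]\le24$. We have $|Z[g]-Z[\hat g]|\le2\sup|g_2|\int_0^{\min(\theta,R)}|q|$, so the first bound follows from Lemma \ref{L2}. The cross term in $\av{Z[\hat g]^2}$ is $\iint\hat g_1(t)\hat g_2(t')H$. Since $\hat g_2$ vanishes before $\theta$, (H4) bounds this by $C$. Eqn.~(\ref{var}) now gives the second bound, and hence the lower bound in Eqn.~(\ref{moments}).

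For a single function $h$, order the four times and use (H3) to get
\[
\av{X[h]^4}\le\beta\big(24c_1^{-2}\|h\|^4+b[h]^4\big).
\]
Apply this to both components of $\hat g$ to obtain the upper bound.
\end{proof}

\begin{lemma}\label{L4}
Let $B'=e^{1+B^2/2}$. There is $c_2>0$, depending only on $\beta$, such that for $[g]\le12$,
\[
|\phi(g)|^K\le B'e^{-N/8}+e^{-c_2K}.
\]
\end{lemma}

\begin{proof}
Put $\delta_0=1/(6A^4)$, and suppose first that $N\le2\delta_0K$. By Eqn.~(\ref{moments}), $N/2-B^2\le\av{Z^2}\le K$ and $\av{Z^4}\le8A^4(N^2+1)$. So $\phi>0$, and
\[
\phi^K\le\exp\Big(-\frac{\av{Z^2}}2+\frac{\av{Z^4}}{24K}\Big)\le\exp\Big(-\frac N4+\frac{B^2}2+\frac N9+1\Big)\le B'e^{-N/8}.
\]

For larger $N$, moments alone do not prevent $Z/\sqrt K$ from concentrating near a lattice. We exclude this by perturbing the initial data, in the spirit of Stein's exchangeable pairs \cite{Stein1986}. The claim is that, for fixed $0<\delta\le\delta_0$ and small $b$,
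\begin{equation}\label{claim}
\|\hat g_2\|^2\ge\delta K\quad\Longrightarrow\quad|\phi(g)|\le1-\delta/16 .
\end{equation}

At each site write $y(0)=\varrho x(0)+\zeta$, with $\varrho=1-2\eta b/\rho$. The Gaussian $\zeta$ is independent of $x(0)$ and has variance at least $2\eta$. Start a third solution from
\[
y'(0)=\varrho x(0)+\zeta\cos\psi+\zeta'\sin\psi ,
\]
where $\zeta'$ is an independent copy of $\zeta$. Then $(x,y')$ has the law of $(x,y)$. Also $(y,y')$ is a pair of the same type with a parameter $\eta'$. As $\psi$ increases from zero, $\eta'$ takes every value in $[0,\eta]$.

Put $Z'=Y[g_2]-Y'[g_2]$. Lemma \ref{L3} applies to it with the pair $(g_2,-g_2)$. Its $L^2$ norm is continuous in $\psi$, vanishes at $\eta'=0$, and is at least $\sqrt{2\delta K}-B$ at $\eta'=\eta$. We can therefore choose $\eta'$ so that $\av{Z'^2}=\delta K$. The two bounds in Eqn.~(\ref{moments}) then give
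\[
\|Z'\|_4\le A(\sqrt{\delta K}+B+1)\le2A\sqrt{\delta K}.
\]
Hence
\[
\av{|e^{iZ'/\sqrt K}-1|^2}\ge\delta-\tfrac43A^4\delta^2\ge\delta/2 .
\]
The left side is the mean squared distance between $\exp(iZ[g]/\sqrt K)$ for $(x,y)$ and the same quantity for $(x,y')$. Both have mean $\phi(g)$ and variance $1-\phi(g)^2$. So $4(1-\phi^2)\ge\delta/2$, which proves Eqn.~(\ref{claim}).

Now let $N>2\delta_0K$ and $\delta=(\delta_0/64)^2$. If $\|\hat g_2\|^2\ge\delta K$, use Eqn.~(\ref{claim}). Otherwise $\|\hat g_1\|^2\ge\delta_0K$. Apply Eqn.~(\ref{claim}) to the pair $(0,\hat g_1)$ with $\eta=1$, for which $\theta=0$. The law of a single trajectory does not depend on $\eta$, so
\[
\big|\av{\cos(X[\hat g_1]/\sqrt K)}\big|\le1-\delta_0/16 .
\]
By Eqns.~(\ref{var}) and (\ref{pair}), $\|Z[g]-X[\hat g_1]\|_2\le2\sqrt{\delta K}$. Therefore $|\phi(g)|\le1-\delta_0/16+2\sqrt\delta=1-\delta_0/32$. In both cases we may take $c_2=\delta/16$.
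\end{proof}

\subsection{Closing the four bounds}

The constant $B'$ does not depend on $\beta$. We choose $\beta=2B'$, which fixes $A$ and $c_2$, and then $C_0=7/c_2$, so that $e^{-c_2K}\le b^7$. Write $\tau_b=\min(\tau,1/b)$. Any term $B'e^{-c/b}$ with fixed $c>0$ is eventually smaller than $b^7$.

\emph{(H1).} Let $t\ge t'$. If $t\le1/b$, the variance $v$ in Eqn.~(\ref{cf}) is at least $\rho/(e^2b)$ for both $\Gamma_+$ and $\Lambda_+$. If $t>1/b$, then $N\ge\|f_t\|^2\ge1/(4b)$ for both. Hence
\begin{equation}\label{plus}
|\Gamma_+|,\ |\Lambda_+|\le b^6 .
\end{equation}

\emph{(H2).} We have $\|f_t-f_{t'}\|^2\ge e^{-2}|t-t'|_b$. Lemma \ref{L4} and Eqn.~(\ref{plus}) give $|G|\le B'e^{-c_1|t-t'|}+b^5$. Use this for $|t-t'|>L$, and Lemma \ref{L1} for $|t-t'|\le L$. Since $L$ is arbitrary, $\alpha=o(1)$.

\emph{(H3).} Expanding the sines in exponentials, it suffices to bound $|\phi((f,0))|^K$ for $f=\sum_k\epsilon_kf_{t_k}$ with $\epsilon_k=\pm1$. The interval $(t_3,t_4)$ gives $\|f\|^2\ge e^{-2}(t_4-t_3)_b$. Put
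\[
z=\epsilon_2+\epsilon_3e^{-b(t_3-t_2)}+\epsilon_4e^{-b(t_4-t_2)}.
\]
If $|z|\ge\frac12$, the interval $(t_1,t_2)$ gives $\|f\|^2\ge(t_2-t_1)_b/(4e^2)$.

If $|z|<\frac12$, then $t_4-t_2>1/(4b)$, since $z$ is within $2b(t_4-t_2)$ of an odd integer. Also $|f|\ge|z-\epsilon_2|>\frac12$ on $(t_2,t_3)$. One of $(t_2,t_3)$ and $(t_3,t_4)$ is longer than $1/(8b)$, so $\|f\|^2\ge1/(8e^2b)$.

In every case $\|f\|^2\ge(t_2-t_1+t_4-t_3)_b/(16e^2)$. As $128e^2<1/c_1$, Lemma \ref{L4} gives (H3) with $B'=\beta/2$ in place of $\beta$.

\emph{(H4).} We may assume $\theta<R$. Let $t\ge t'$ and $t>\theta$, and put $u=|t-\theta|+|t'-\theta|$. For $g=(f_t,-f_{t'})$, we have $\hat g_1=f_t$ on $(\min(t',\theta),t)$. This interval has length at least $u/2$. So $N\ge e^{-2}(u/2)_b$, and
\[
|H|\le B'e^{-c_1u}+b^5 .
\]
For $u\le L$, Lemma \ref{L2} gives $H=W_{\eta_*}^{-2}+o(1)$. The relation $W_{\eta_*}(\theta,\theta)=e$ implies $\sinh\eta_*\ge\frac12(e-1)e^{-\theta}$. The two terms of Eqn.~(\ref{W}) then give
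\begin{equation}\label{Wlow}
W_{\eta_*}\ge0.4\exp\big[\tfrac12\max(t-t',\,t+t'-2\theta)\big]=0.4\,e^{u/2}.
\end{equation}
Thus $W_{\eta_*}^{-2}\le7e^{-u}$, whose integral over the region in (H4) is at most $21$. Taking $L$ large and then $b$ small, the left side of (H4) is below $25$.

All four bounds have improved by a factor of two. They and Lemmas \ref{L1}--\ref{L4} therefore hold for all times, with $\alpha=o(1)$.

\subsection{Proof of Theorem \ref{T2}}

(i) By Eqns.~(\ref{rec}) and (\ref{var}), $E(t)=\rho e^{-2bt}/b+(2+o(1))\|f_t\|^2+O(1)$. Now use $2\|f_t\|^2=(1-e^{-2bt})/b$.

(ii) For $t\le L$, Eqns.~(\ref{inc}) and (\ref{M}) and Lemma \ref{L1} give $D=4\ln\cosh(t/2)+o(t^2)$. This agrees with Eqn.~(\ref{Dlaw}).

For $t\ge L$, put $f=f_{t_0+t}-f_{t_0}$. Then
\[
D=\frac\rho be^{-2bt_0}(1-e^{-bt})^2+\av{X[f]^2},\qquad
2\|f\|^2=\frac2b(1-e^{-bt})-\frac1be^{-2bt_0}(1-e^{-bt})^2 .
\]
Apply Eqn.~(\ref{var}), and note that $2\ln\cosh(t/2)-t$ is bounded. Since $\frac2b(1-e^{-bt})\ge L$, we obtain Eqn.~(\ref{Dlaw}) with $o(1)+C/L$ bounding the relative error in its first term. As $L$ is arbitrary, this proves (ii).

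(iii) Lemma \ref{L2} and Eqn.~(\ref{ratio}) give
\[
\big|\ln[E_d(t)/E_d(r)]-(t-r)\big|\le2\qquad(0\le t-r\le L,\ t\le\theta).
\]
Summing over windows gives $|\ln[E_d(t)/E_d(0)]-t|\le2+2t/L$. This proves Eqn.~(\ref{explaw}) and shows that $\theta$ is finite.

Within $L$ of $\theta$, Lemma \ref{L2} gives $E_d=(4+o(1))\ln W_{\eta_*}(t,t)$, which agrees with Eqn.~(\ref{Edlaw}). For $t\ge\theta+L$, take $g=(f_t,-f_t)$. Then
\[
E_d=4\eta e^{-2bt}+\av{Z[g]^2},\qquad N=\frac{1-e^{-2b(t-\theta)}}b\ge L .
\]
By Eqn.~(\ref{pair}), $E_d/2N$ differs from $1$ by at most $o(1)+CL^{-1/2}$. Also $\ln W_{\eta_*}(t,t)-(t-\theta)$ is bounded, by Eqn.~(\ref{Wlow}) and $W_{\eta_*}(t,t)\le e^{1+t-\theta}$. This proves Eqn.~(\ref{Edlaw}).

For fixed $\eta$, the time $\theta$ stays bounded. Use Lemma \ref{L2} with $T=0$ on bounded intervals, and the preceding estimate afterwards.

(iv) Eqn.~(\ref{pair}) gives $b\av{Z[g]^2}=2bN(g)+o(1)$ for $[g]\le24$. By polarisation and Eqn.~(\ref{rec}), for $\rho=1$,
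\[
b\av{x(t)x(t')}=e^{-b|t-t'|}+o(1),\qquad b\av{x(t)y(t')}=e^{-b(t+t'-2\theta)}+o(1),
\]
where the second formula is for $t,t'\ge\theta$. These are the covariances of the stated limit. The variables $\sqrt b\,X[f_t]$ have bounded fourth moments by Eqn.~(\ref{moments}). Lyapunov's central limit theorem, applied to Eqn.~(\ref{rec}), therefore gives convergence of the finite-dimensional distributions.

Finally, $\|x(t)-x(t')\|_4=O(|t-t'|^{1/2})$. For $|t-t'|\ge1$ this follows from Eqns.~(\ref{rec}) and (\ref{moments}). For $|t-t'|\le1$ it follows from Eqn.~(\ref{inc}) and $\|x\|_4=O(b^{-1/2})$. Kolmogorov's criterion gives tightness of the rescaled processes. \qed

\section{Comparison to simulations and turbulence}

Take $\rho=1$, so that $E\simeq1/b$. Eqn.~(\ref{Dlaw}) gives $D\simeq t^2/2$ at short times. At long times it gives the walk of Eqn.~(\ref{walk}), with $\tau=1/b$ and a time offset $2\ln2$. The scaling of the energy, the quadratic stage and an offset were all seen in \cite{Ho2019}.

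For small fixed $\eta$, Eqn.~(\ref{Edlaw}) has three stages:
\[
E_d\simeq\begin{cases}
E_d(0)\cosh t,& \theta-t\gg1,\\
4(t-\theta),& 1\ll t-\theta\ll1/b,\\
2E\big(1-e^{-2b(t-\theta)}\big),& t-\theta\gtrsim1/b .
\end{cases}
\]
In this regime, linear growth and growth limited by the walk have the same cause. The first is the beginning of the second.

The bound $E_d\le2D$ was suggested in \cite{Ho2019} from the triangle inequality, which for squared distances gives only $4D$. Eqn.~(\ref{ceiling}) proves the factor two, up to the initial error, and improves on it at later times. The argument is the one behind the familiar factor two in ensemble forecasting \cite{Leith1974}, combined with the exact overlap. For fixed $\eta$, Theorem \ref{T2} shows that Eqn.~(\ref{ceiling}) is asymptotically an equality for $t\gg1$.

The exponential rate $1$ in Eqn.~(\ref{explaw}) equals the rate reported for the ring at $b=0.001$. The limiting curves for $E_d$ and $D$ have maximum slopes in the ratio $2$, whereas the ring gave $1.35$. Our constants are derived for large $K$ and need not hold at $K=1$.

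In three-dimensional turbulence, the error grows linearly at a rate proportional to the dissipation \cite{Boffetta2017,Berera2018}. Here damping removes energy at the rate $2bE\simeq2$ per variable, so the error in the linear stage grows at twice the dissipation rate. The Thomas system thus gives a deterministic example in which such a law can be derived. We make no claim about the Navier--Stokes equations.

\section{Conclusion and discussion}

For weak damping and at least $C_0\ln(1/b)$ inputs, the Thomas system settles onto a hypersphere and moves on it like a random walk for all later times. Two nearby states separate exponentially and then follow independent walks. The instability plays a part in the proof of the walk, since it supplies the perturbation used in Lemma \ref{L4}.

The limit $n\to\infty$ is taken first, and the exponent found is the growth rate of the mean squared error. The constant $C_0$ is very large and we have not optimised it. Theorem \ref{T1} covers the ring $K=1$, but Theorem \ref{T2} does not cover any fixed $K$ as $b\to0$. The obstacle is the term $e^{-c_2K}$ in Lemma \ref{L4}, which must be small compared with a power of $b$. Proving the full random walk law at fixed $K$, and for the ring in particular, remains open.

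\end{document}
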